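# Levi-flat Minimal Hypersurfaces in Complex Space Forms of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the Levi-flat minimal real hypersurfaces of $\mathbb C^n$, $\mathbb{CP}^n$ and $\mathbb{CH}^n$ for every $n$, with no global hypothesis. The case $n=2$ is a theorem of Bryant. With one exception, the solutions are level sets of explicit functions built from determinants of Jordan algebras. The exception is the hypersurface $|\operatorname{sl}z_1|=|\operatorname{sl}z_2|$, where $\operatorname{sl}$ is the lemniscatic sine, together with its pullbacks to $\mathbb C^n$ and $\mathbb{CH}^n$. We also classify the $\mathbb R$-holomorphic functions of Sergienko and Tkachev.

## 0. Introduction

A real hypersurface $\Sigma$ in a complex manifold is *Levi-flat* if it is a one-parameter family of complex hypersurfaces, called its *leaves*. In a Kähler manifold the leaves are minimal, so the minimality of $\Sigma$ is a condition on the way they move. The cones
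$$\operatorname{Im}(z_1^2+\dots+z_n^2)=0,\qquad \operatorname{Im}\det Z=0$$
satisfy this condition. The problem is to find all hypersurfaces that do.

Bryant [Br] solved it in complex space forms of dimension two; see [DDV] for related work in that dimension. In higher dimensions, the only classification known to us assumes that the leaves are totally geodesic [LR]. There are, however, many examples. Sergienko and Tkachev [ST] call a holomorphic function $h$ *$\mathbb R$-holomorphic* if $\sum\overline{h_{ij}}h_ih_j$ is a real multiple of $h$ at each point, and they show that $\operatorname{Re}h=0$ is then minimal. They and Hoppe and Tkachev [HT] found that exponentials, quadrics, determinants, Pfaffians and certain cubics have this property. So do products of real powers of these in independent variables. Both papers ask for a classification. Cones of this kind also appear in [Cu].

To state our result we list some functions, called *blocks*, on Hermitian vector spaces. Throughout, $c$ is a nonzero real number. The blocks on positive definite spaces are:

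* **(D1)** $cz$ on $\mathbb C$.
* **(D2)** $c\log N$, of degree $c\deg N$, where $N$ is the determinant of a simple complex Jordan algebra with its standard Hermitian form. Thus $N$ is one of the following: $z$ on $\mathbb C$; $\sum z_i^2$ on $\mathbb C^k$, $k\ge3$; the determinant of symmetric or of arbitrary $r\times r$ matrices, or the Pfaffian of skew $2r\times 2r$ matrices, $r\ge3$; the exceptional cubic on $\mathbb C^{27}$.

A Hermitian space is *Lorentzian* if it is nondegenerate with exactly one negative direction. In dimension $m\ge2$ it has *null coordinates* $(u,w,v)\in\mathbb C\times\mathbb C^{m-2}\times\mathbb C$, in which the form is $|w|^2+u\bar v+v\bar u$. Put $q=\sum w_j^2+2uv$. The Lorentzian blocks are:

* **(L1)** $c\log z$ on a negative line, of degree $c$.
* **(L2)** $c\log q$, with $m\ge3$, of degree $2c$.
* **(L3)** $\gamma\log u+\bar\gamma\log v$, with $m=2$ and $\gamma\in\mathbb C^*$, of degree $2\operatorname{Re}\gamma$.
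* **(L4)** $k\log u+c\,q/u^2$, with $m\ge2$ and $k\in\mathbb R$, of degree $k$.

A *block sum* is a nonempty sum $F$ of blocks on mutually orthogonal subspaces, each composed with the orthogonal projection onto its subspace. The subspaces need not span. Finally, $\operatorname{sl}$ is the elliptic function with $(\operatorname{sl}')^2=1-\operatorname{sl}^4$, $\operatorname{sl}(0)=0$ and $\operatorname{sl}'(0)=1$.

**Theorem.** *A connected $C^2$ real hypersurface $\Sigma$ in $\mathbb C^n$, $\mathbb{CP}^n$ or $\mathbb{CH}^n$ is Levi-flat and minimal if and only if, up to holomorphic isometry, it is of one of the following types.*

1. *$\operatorname{Im}F$ is locally constant on $\Sigma$, away from the poles of $dF$, for a block sum $F$. In the flat case $F$ is defined on $\mathbb C^n$. In the curved cases it is a function of the homogeneous coordinates, has no block (D1), and has total degree $0$.*
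2. *The ambient space is $\mathbb C^n$, and $|\operatorname{sl}(az_1)|=|\operatorname{sl}(az_2)|$ on $\Sigma$ for some $a>0$.*
3. *The ambient space is $\mathbb{CH}^n$, and $\Sigma$ satisfies a flat equation of type 1 or 2 in the variable $w/u\in\mathbb C^{n-1}$.*

**Corollary.** *Up to a holomorphic isometry and a constant factor, the nonconstant $\mathbb R$-holomorphic functions on $\mathbb C^n$ are exactly the functions $e^F$ with $F$ a block sum.*

The Euclidean examples of type 1 are largely those of [ST] and [HT]. What is new there is that no others exist. Type 2 is a closed form for Bryant's exceptional example, and it settles the questions at the end of [Br] (see §3.4). It has no higher-dimensional analogues other than its pullbacks.

We do not use moving frames. We polarize the minimality equation along each leaf, as in the theory of Segre varieties. This shows that the Hessian of a defining function is a quadratic function of its gradient, with coefficients that depend on the leaf. The main point, proved in §2, is that above dimension two these coefficients can be made constant. They then define a Jordan algebra, which is identified in §3. Potentials attached to Jordan algebras occur in a different problem in [Hi]. Solutions that reduce to complex dimension two are taken from [Br].

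## 1. Complex Space Forms

### 1.1. The models

Let $V$ be a complex vector space of dimension $m$ with a positive definite or Lorentzian Hermitian form $\langle\,,\rangle$. Write $x\cdot y$ for the pairing of $x\in V^*$ with $y\in V$, and $y\otimes x$ for the endomorphism $y'\mapsto(x\cdot y')y$. Put $\bar y=\langle\,\cdot\,,y\rangle\in V^*$, and let $x\mapsto\bar x$ be the inverse map. Symmetric bilinear forms on $V$ are also regarded as maps $V\to V^*$.

The flat space form is a definite $V$. The curved ones are the space of lines in a definite $V$ and the space of negative lines in a Lorentzian $V$.

### 1.2. The equation

A $C^2$ minimal hypersurface is real analytic. A real analytic Levi-flat hypersurface is locally $\operatorname{Im}f=0$, with $f$ holomorphic and $df\ne0$. Its leaves are the level sets $\Lambda_t=\{f=t\}$ with $t$ real. We may replace $f$ by $\phi(f)$ for any real analytic $\phi$ that is real on $\mathbb R$ and has $\phi'\neq0$. We call this a *real change* of $f$.

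In the curved cases we lift $f$ to a function on $V$, homogeneous of degree $0$. The lifted hypersurface is minimal exactly when $\Sigma$ is. Indeed, the complex lines through the origin contribute nothing to its mean curvature, and orthogonally to them its second fundamental form is that of $\Sigma$, up to scale. So we always work in $V$.

Put $p=df\in V^*$, and let $H$ be the holomorphic Hessian of $f$. The function $\operatorname{Im}f$ is harmonic, and its gradient $i\bar p$ is a positive vector. Hence $\Sigma$ is minimal if and only if
$$H(\bar p,\bar p)\in\mathbb R\quad\text{on }\Sigma. \tag{1}$$
Call $f$ *perfect* if $H(\bar p,\bar p)$ is real on an open subset of $V$. This says that $\operatorname{Im}f$ is perfectly harmonic in the sense of [HT].

The conclusions of the Theorem are analytic equations, so it suffices to prove them near one point of $\Sigma$. We therefore shrink neighborhoods freely and assume that all ranks are constant. Note that a holomorphic identity valid on $\Sigma$ holds near $\Sigma$.

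## 2. Real Hypersurfaces

### 2.1. Polarization

Let $z,z'$ be two points of one leaf, and use primes for quantities evaluated at $z'$. Then
$$H(\bar p',\bar p')=\overline{H'(\bar p,\bar p)}. \tag{2}$$
Indeed, both sides are holomorphic in $z$ and antiholomorphic in $z'$, and by (1) they agree when $z=z'$. If $f$ is perfect, (2) holds for all nearby pairs $z,z'$.

### 2.2. Degenerate directions

Let $\Delta_z$ be the space of vectors $\delta$ such that $p\cdot\delta=0$ and $H\delta=\epsilon(\delta)p$ for some scalar $\epsilon(\delta)$. Its annihilator is $\mathbb Cp+H(\ker p)$. The Hermitian form is nondegenerate on $\Delta_z$. This is clear in the definite case. In the Lorentzian case it holds because $\Delta_z$ contains the negative vector $z$.

**Lemma 1.** *The subspace $\hat\Delta=\{(\epsilon(\delta),\,\delta+\epsilon(\delta)z):\delta\in\Delta_z\}$ of $\mathbb C\oplus V$ does not depend on $z$.*

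*Proof.* Let $\delta$ be a holomorphic section of $\Delta$. Put $\epsilon=\epsilon(\delta)$ and $S=\partial_\delta H-2\epsilon H$. Differentiating $H\delta=\epsilon p$ and $p\cdot\delta=0$ in any direction $y$ gives
$$Sy+H(\partial_y\delta+\epsilon y)=(\partial_y\epsilon)\,p,\qquad p\cdot(\partial_y\delta+\epsilon y)=0. \tag{3}$$
Pairing the first equation with $\Delta_z$ shows that $\Delta_z\subset\ker S$.

Now let $z\in\Sigma$. The right side of (2) is a quadratic form in $p$, and $\partial_\delta p=\epsilon p$. So differentiating (2) along $\delta$ gives $S(\bar p',\bar p')=0$ for all $z'$ in the leaf of $z$.

Differentiate this once in $z'$ at $z'=z$. It follows that $S\bar p$ vanishes on $\mathbb C\bar p+\overline{H(\ker p)}=\Delta_z^\perp$. It also vanishes on $\Delta_z$, so $S\bar p=0$. Differentiating twice now gives $S(\overline{Hy},\overline{Hy})=0$ for $y\in\ker p$. Hence $S=0$ on $\Sigma$, and so near $\Sigma$.

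By (3), $\partial_y\delta+\epsilon y$ lies in $\Delta_z$, with scalar $\partial_y\epsilon$. This says that $\partial_y(\epsilon,\delta+\epsilon z)\in\hat\Delta$. ∎

The function $f$ is invariant under translation by $\Delta^0=\{\delta:(0,\delta)\in\hat\Delta\}$. If $\hat\Delta$ contains an element $(1,o)$, then $f$ is also homogeneous of degree $0$ about the point $o$. In the curved cases we take $o=0$.

Suppose that $\Delta^0$ is degenerate for the Hermitian form. It then contains a null vector, which we take to be $\partial_v$ in null coordinates. Thus $f=g(w/u)$. The $u$-component of $\bar p$ is $\overline{f_v}=0$, so $H(\bar p,\bar p)$ is $|u|^{-4}$ times the same expression for $g$. Hence $\Sigma$ is minimal exactly when $\operatorname{Im}g=0$ is minimal in $\mathbb C^{n-1}$. This gives type 3, once the flat case is known.

Otherwise we replace $V$ by $(\Delta^0)^\perp$. If this space is Lorentzian, the projection of $z$ is still negative. After a translation in the flat case, one of the following holds.

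* **(I)** $V$ is definite and $\Delta=0$. The multiples of the covectors $p$ along any one leaf fill an open subset of $V^*$.
* **(II)** $f$ is homogeneous of degree $0$ and $\Delta_z=\mathbb Cz$. Then $p\cdot z=0$ and $Hz=-p$. Moreover $H$ is invertible, since $Hy=0$ gives $p\cdot y=-H(z,y)=0$ and so $y\in\Delta^0=0$.

The rest of §2 proves the following.

**Proposition 2.** *In case (I) with $m\ge3$, and in case (II) with $m\ge4$, a real change makes $f$ perfect.*

### 2.3. The structure tensor

Suppose that no nonzero quadratic form on $V^*$ vanishes on $p(\Lambda_t)$. This always holds in case (I). In case (II) with $m\ge 3$, $p(\Lambda_t)$ is the dual cone of $\Lambda_t$, and both have nondegenerate projective Gauss maps. By biduality, the supposition fails only if $\Lambda_t$ lies in a nonsingular quadric.

Choose points $z'\in\Lambda_t$, depending analytically on $t$, for which the squares of the $\bar p'$ form a basis of $S^2V$. Then (2) expresses $H$ as a quadratic function of $p$:
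$$H(y,y')=A_{f}(p,p;y,y'). \tag{4}$$
Here $A_t(x,x';y,y')$ is a multilinear form, symmetric in $x,x'\in V^*$ and in $y,y'\in V$. It is uniquely determined and extends holomorphically in $t$, so (4) holds near $\Sigma$. For real $t$, (2) shows that $A_t$ is *Hermitian*:
$$A(x,x';y,y')=\overline{A(\bar y,\bar y';\bar x,\bar x')}.$$
So $f$ is perfect if $A_t$ does not depend on $t$.

Put $B=dA/dt$, and write $\alpha(x,y)=A(x,x;y,y)$ and $\beta(x,y)=B(x,x;y,y)$. Replacing $f$ by $\phi(f)$ replaces $\alpha$ by
$$\frac{\alpha}{\phi'}+\frac{\phi''}{\phi'^2}\,(x\cdot y)^2. \tag{5}$$
The restriction of $\alpha$ to $\mathbb F=\{(x,y):x\cdot y=0\}$ is nonzero in the cases of Proposition 2, because the leaves are not hyperplanes. Differentiating (4) gives
$$\partial^3f(b,y,y')=(p\cdot b)\,B(p,p;y,y')+2A(p,Hb;y,y'). \tag{6}$$

Define $Q(x):V\to V^*$, $Q(y):V^*\to V$ and $D(a,b)\in\mathfrak{gl}(V)$ by
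$$Q(x)b\cdot y=A(x,x;b,y),\qquad x\cdot Q(y)a=A(a,x;y,y),\qquad x\cdot D(a,b)y=A(a,x;b,y).$$
The linear map $\mathcal A$ of $\mathfrak{gl}(V)$ with $\mathcal A(b\otimes a)=D(a,b)$ is symmetric for the trace form. An element $Y\in\mathfrak{gl}(V)$ acts on forms such as $\alpha$ by
$$Y\cdot\alpha=2A(x,x;Yy,y)-2A(Y^{T}x,x;y,y).$$

**Lemma 3.** *Let $A$ and $B$ be Hermitian. Suppose that*
$$(x\cdot b)B(x,x;y,y')+2A(x,Q(x)b;y,y')$$
*is symmetric in $b,y,y'$ for every $x\in V^*$. Then*
$$Y\cdot\beta+2\,(\mathcal AY)\cdot\alpha=0\qquad\text{for all }Y\in\mathfrak{gl}(V). \tag{7}$$

*Proof.* For dual bases $e_i,e^i$, put
$$T(x_1,x_2,x_3;y_1,y_2,y_3)=\sum_iA(x_1,x_2;y_1,e_i)\,A(e^i,x_3;y_2,y_3).$$
The hypothesis and its conjugate give
$$\begin{aligned}(x\cdot b)\beta+2T(x,x,x;b,y,y)&=(x\cdot y)B(x,x;b,y)+2T(x,x,x;y,y,b),\\ (a\cdot y)\beta+2T(x,x,a;y,y,y)&=(x\cdot y)B(a,x;y,y)+2T(a,x,x;y,y,y).\end{aligned}$$
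Differentiate the first identity in $x$ along $a$, differentiate the second in $y$ along $b$, and subtract. The terms in $T(x,x,a;b,y,y)$, $T(a,x,x;y,y,b)$, $\beta$ and $B(a,x;b,y)$ cancel. What remains is three times the equation
$$(a\cdot y)B(x,x;b,y)-(x\cdot b)B(a,x;y,y)+2T(x,x,a;y,y,b)-2T(a,x,x;b,y,y)=0.$$
This is (7) for $Y=b\otimes a$. ∎

### 2.4. Differential consequences

#### 2.4.1. First case

Assume (I) with $m\ge3$. By (6), the hypothesis of Lemma 3 holds for $x\in p(\Lambda_t)$. It is homogeneous in $x$, so it holds for all $x$. Thus (7) is valid for real $t$.

Put $\xi_A(x,y)=y\otimes Q(x)y-Q(y)x\otimes x$, so that $Y\cdot\alpha=2\operatorname{tr}(Y\xi_A)$. Define $\xi_B$ from $B$ in the same way. Since $\mathcal A$ is symmetric, (7) says that $\xi_B=-2\mathcal A\xi_A$. Consequently
$$\operatorname{tr}\bigl(\xi_A(x,y_1)\,\xi_B(x,y_2)\bigr)$$
is symmetric in $y_1,y_2$. When $x\cdot y_1=x\cdot y_2=0$, this trace equals
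$$A(x,x;y_1,y_2)\,B(x,x;y_1,y_2)+\alpha(x,y_1)\,\beta(x,y_2).$$
The first term is symmetric, so the second is too. Hence the rational function $\beta/\alpha$ on $\mathbb F$ depends only on $x$. By conjugation, it depends only on $y$.

Because $m\ge3$, two generic covectors annihilate a common generic vector. So $\beta/\alpha$ is a constant $r(t)$ on $\mathbb F$, and $r(t)$ is real because $A$ and $B$ are Hermitian. Make a real change with $\phi''=r\phi'$. By (5), the restriction $\alpha|_{\mathbb F}$ is now independent of $t$. Therefore
$$\beta=(x\cdot y)(x\cdot Cy)$$
for some endomorphism $C=C(t)$.

Let $\mathfrak h\subset\mathfrak{gl}(V)$ be the stabilizer of $\alpha|_{\mathbb F}$. It contains the identity, is closed under adjoints, and does not depend on $t$. It is a proper subalgebra, since $GL(V)$ is transitive on the pairs of nonzero elements in $\mathbb F$.

Let $\mathfrak h^\perp$ be the orthogonal complement of $\mathfrak h$ for the trace form. Then $\mathfrak{gl}(V)=\mathfrak h\oplus\mathfrak h^\perp$. The subalgebra generated by $\mathfrak h^\perp$ is a nonzero ideal contained in $\mathfrak{sl}(V)$, so it is $\mathfrak{sl}(V)$.

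Restricting (7) to $\mathbb F$ shows that $\mathcal A$ takes values in $\mathfrak h$. By symmetry, $\mathcal A$ vanishes on $\mathfrak h^\perp$. Then (7) gives $[Y,C]=0$ for $Y\in\mathfrak h^\perp$, so $C$ is a scalar. Now $d\mathcal A/dt$ acts on traceless matrices as the scalar $C/2$, and it also vanishes on $\mathfrak h^\perp$. So $C=0$. Thus $B=0$ and $f$ is perfect.

#### 2.4.2. Second case

Assume (II) with $m\ge4$, and suppose that some leaf is not a quadric. After shrinking, no level set of $f$ is a quadric. We need a criterion for quadrics.

**Lemma 4.** *Let $\Lambda$ be a level set of $f$, and let $s:\Lambda\to V^*$ be holomorphic. Suppose that, for a fixed sign,*
$$(s\cdot z')(p'\cdot z)=\pm(s'\cdot z)(p\cdot z')\qquad\text{for all }z,z'\in\Lambda.$$
*If $s\wedge p\not\equiv0$, then $\Lambda$ lies in a quadric.*

*Proof.* Fix $z$ with $s\wedge p\neq0$. Let $Z$ be the germ at $[z]$ of the set $\{[z']\in\mathbb P\Lambda:p\cdot z'=0\}$. On each irreducible component of $Z$, either $p'\cdot z=0$ or $s\cdot z'=0$.

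In the second case, a dimension count shows that the component is the germ of the projective subspace $\{p=s=0\}$. This subspace contains $[z]$ and lies in the tangent hyperplane at $[z']$, so again $p'\cdot z=0$. Thus $p'\cdot z$ vanishes on all of $Z$.

Write $\mathbb P\Lambda$ near $[z]$ as the graph of a function $g=g_2+g_3+\cdots$ of $m-2\ge2$ variables $\zeta$, with $g_2$ nondegenerate. We have shown that $\zeta\cdot\nabla g-g$ vanishes wherever $g$ does. Since $g$ is reduced, it divides $\zeta\cdot\nabla g-2g=g_3+\cdots$. So $g_2$ divides $g_3$.

This holds at all nearby points, and it is the classical condition of Maschke, Pick and Berwald for a quadric. We recall the argument. In a fixed chart the condition reads
$$g_{ijk}=g_{ij}a_k+g_{jk}a_i+g_{ki}a_j.$$
Contraction gives $a=-d\log\psi$, where $\psi=\det(g_{ij})^{-1/m}$. The symmetry of $g_{ijkl}$ gives $\psi_{ij}=\nu g_{ij}$, and the symmetry of $\psi_{ijk}$ makes $\nu$ constant. So $\psi=\nu g+\ell$ with $\ell$ affine. The condition now says that the third derivatives of $\frac12\nu g^2+\ell g$ vanish. ∎

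By homogeneity, $\partial^3f(b,z,y)=-2H(b,y)$. Insert this in (6) and put $x=Hb$, so that $p\cdot b=-x\cdot z$. Since $H$ is invertible, we obtain for all $x$ and $y$
$$A(p,x;z,y)=-x\cdot y+\tfrac12(x\cdot z)(s\cdot y),\qquad s=B(p,p;z,\,\cdot\,). \tag{8}$$
For two points of one level set this gives
$$2A(p,p';z,z')=(s\cdot z')(p'\cdot z).$$
The left side is symmetric in the two points. By Lemma 4, $s=rp$ for some function $r$. The same symmetry then shows that $r$ is a function of $f$.

Replace $f$ by $\phi(f)$ with $\phi''=-r\phi'$. For the moment $\phi$ may be complex, and we do not use the Hermitian condition. By (5) and (8) we now have
$$A(p,x;z,y)=-x\cdot y,\qquad B(p,p;z,\,\cdot\,)=0. \tag{9}$$
Consider $A_t(p,p';z,z')$ as a function of the independent variables $t,z,z'$. By (9) it vanishes on the two transverse hypersurfaces $t=f(z)$ and $t=f(z')$. Its differential therefore vanishes on their intersection, so
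$$B(p,p';z,z')=0\qquad\text{when }f(z)=f(z'). \tag{10}$$

Let $y\in\ker p$. Differentiating the second equation of (9) along $y$ gives
$$2B(p,Hy;z,y)+B(p,p;y,y)=0.$$
Differentiating (10) along $y$, once in each point, gives at $z'=z$
$$B(Hy,Hy;z,z)+2B(p,Hy;z,y)+B(p,p;y,y)=0.$$
Now $H(\ker p)$ is the annihilator of $z$. Hence $\beta(x,z)=0$ whenever $z\in\Lambda_t$ and $x\cdot z=0$.

It follows that $\beta$ vanishes on $\mathbb F$. Otherwise, the points $z$ with the property just proved would form a proper algebraic subset of $\mathbb PV$. This set contains $\mathbb P\Lambda_t$, so it contains an irreducible hypersurface of degree at least $3$. A generic line meets that hypersurface in at least three points. For every $x$ annihilating the line, the quadratic form $\beta(x,\cdot\,)$ then vanishes on the whole line. So $\beta$ vanishes at a generic point of $\mathbb F$, a contradiction.

Thus $\beta=(x\cdot y)(x\cdot Cy)$, and (10) becomes
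$$(p\cdot Cz')(p'\cdot z)+(p'\cdot Cz)(p\cdot z')=0.$$
Lemma 4, applied to $C^Tp$, gives $C^Tp=\lambda p$ for some function $\lambda$. The same identity then gives $\lambda+\lambda'=0$, so $\lambda=0$. The covectors $p$ along $\Lambda_t$ span $V^*$, so $C=0$. Hence the new tensor $A$ is constant.

By (5), the original $\alpha|_{\mathbb F}$ is $\phi'(t)$ times a fixed nonzero form. It is Hermitian for real $t$, so $\phi'$ has constant argument on $\mathbb R$. After an affine change of $\phi$, which keeps $A$ constant, $\phi$ is real. Then $A$ is Hermitian and $f$ is perfect.

#### 2.4.3. Third case

Assume (II) with $m\ge4$, and suppose that every leaf is a nonsingular quadric $M_t(z,z)=0$. We may take $M_t$ analytic in $t$, and we write dots for $t$-derivatives. The covectors $p$ along $\Lambda_t$ fill an open subset of the quadric
$$X=\{x\in V^*:M^{-1}(x,x)=0\}.$$

Differentiate $M_f(z,z)=0$ twice, and put $y=M^{-1}p$ and $K=\dot MM^{-1}$. The first derivative gives $\dot M(z,z)\,p=-2Mz$, so $\dot M$ is not a multiple of $M$. The second gives
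$$H=-r(p)\,p\otimes p+p\otimes Kp+Kp\otimes p-\tfrac12a(p)\,M,$$
where
$$a(p)=\dot M(y,y),\qquad r(p)=\ddot M(y,y)/\dot M(y,y).$$
Define $\bar M:V^*\to V$ by $\bar Mx=\overline{M\bar x}$, and put $b(x)=x\cdot\bar Mx$. By (2), the expression
$$-r(x)(x\cdot\bar x')^2+2(x\cdot\bar x')(Kx\cdot\bar x')-\tfrac12a(x)\overline{b(x')} \tag{11}$$
on $X\times X$ is conjugated when $x$ and $x'$ are exchanged.

In particular, $r(x)(x\cdot\bar x')^2$ is polynomial in $x$. The linear forms $x\cdot\bar x'$ have no common zero on $\mathbb PX$. So $r$ is regular on $\mathbb PX$, and hence constant. Therefore
$$\ddot M\in\mathbb CM+\mathbb C\dot M. \tag{12}$$

The endomorphism $P=M\bar M$ of $V^*$ is self-adjoint, and $\dot P=KP+PK^*$. Suppose that $b$ vanishes on $X$ for all $t$. Then $P$ is a nonzero scalar, so $K+K^*$ is a scalar. The symmetry of (11) shows that $K-K^*$ is a scalar too. Then $\dot M$ is a multiple of $M$, which is false. So we may assume that $b\not\equiv0$ on $X$.

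When $x\cdot\bar x'=0$, (11) gives $a(x)\overline{b(x')}=b(x)\overline{a(x')}$. So for generic $x'\in X$, the hyperplane section of $X$ cut out by $\bar x'$ lies in the divisor $a=\rho b$, where $\rho=\overline{a(x')/b(x')}$. If $a/b$ were nonconstant on $X$, each such divisor would contain only finitely many hyperplane sections. This is impossible, because $[x']$ depends on $m-2\ge2$ parameters.

Hence $a=\rho b$ on $X$ for a real constant $\rho$. Equivalently, $K-\rho P$ is a scalar. After rescaling $M_t$ we have
$$\dot M=\rho\,M\bar MM,$$
where $\rho=\rho(t)$ is real and nonzero, and $P$ is not a scalar. It follows that $\dot P=2\rho P^2$ and $\ddot M=(\dot\rho P+3\rho^2P^2)M$. By (12),
$$P^2=\lambda_0+\lambda_1P,$$
and the coefficients are real because $P$ is self-adjoint.

Fix one value of $t$. Let $M_0$ and $M_1$ be the values of $M$ and $PM$ there, and take $\lambda_0,\lambda_1$ at the same value. The real span of $M_0$ and $M_1$ is preserved by $M\mapsto M\bar MM$, so it contains every $M_t$. Thus $g=M_1(z,z)/M_0(z,z)$ is real on $\Sigma$.

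The self-adjoint endomorphism $Y=\bar M_0M_0$ of $V$, regarded as a linear vector field, satisfies
$$Yg=2(\lambda_0+\lambda_1g-g^2).$$
Near a generic point, a real change of $g$ therefore gives a defining function $f$ with $Yf=1$. The isometries $e^{i\sigma Y}$, $\sigma\in\mathbb R$, add $i\sigma$ to $f$. So (1) holds on every nearby level set of $\operatorname{Im}f$, and $f$ is perfect.

This completes the proof of Proposition 2.

## 3. The Solutions

### 3.1. Existence of perfect functions

The quantity $H(\bar p,\bar p)$ is additive over orthogonal summands. It is multiplied by $|c|^2\bar c$ when $f$ is multiplied by $c\in\mathbb C$. To show that every block sum is perfect, it therefore suffices to examine the blocks.

The cases (D1) and (L1) are immediate. For $f=\log N$, the quantity $H(\bar p,\bar p)$ is invariant under the unitary elements of the structure group, and it is real on the Euclidean real form of the algebra. By the polar decomposition [FK, Ch. X], it is real everywhere.

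For $f=\log q$, write $q=M(z,z)$. Then $\bar M=M^{-1}$ and $H=\frac12M^{-1}(p,p)M-p\otimes p$. So
$$H(\bar p,\bar p)=\tfrac12|M^{-1}(p,p)|^2-(p\cdot\bar p)^2,$$
which is real.

For $f=\gamma\log u+\gamma'\log v$ with $\gamma\gamma'\ne0$, we have
$$H(\bar p,\bar p)=-\gamma\bar\gamma'^2(u\bar v)^{-2}-\gamma'\bar\gamma^2(\bar uv)^{-2}.$$
This is real exactly when $\gamma'=\bar\gamma$, which gives (L3).

Finally, consider
$$f=k\log u+c\,v/u+G(w/u), \tag{13}$$
where $k\in\mathbb C$, $c\in\mathbb C^*$, and $G$ is a polynomial of degree at most $2$ with nondegenerate Hessian $G''$. We claim that $f$ is perfect exactly when it is a block (L4), up to a constant, in suitable null coordinates.

By homogeneity we may compute at $u=1$. There $f_u=k-cv-G'\cdot w$, and
$$H(\bar p,\bar p)=\bar c^2(k-2f_u)-2|c|^2\overline{f_u}-2\bar c\,|G'|^2+G''\bigl(\overline{G'}-\bar cw,\ \overline{G'}-\bar cw\bigr).$$
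Varying $v$ shows that $c$ must be real. The remaining condition is that $c^2k+G''(\overline{G'}-cw,\overline{G'}-cw)$ be real.

A unitary change of $w$ makes $G''$ diagonal with positive entries. The terms quadratic in $w$ then force these entries to equal $|c|$. After replacing $w$ by $iw$ if $c<0$, we may write $G=\frac c2\sum w_j^2+\sum g_jw_j$, up to a constant. The condition now says exactly that $k$ is real and the $g_j$ are purely imaginary. The isometry
$$(u,w,v)\mapsto\bigl(u,\ w+\eta u,\ v-\bar\eta\cdot w-\tfrac12|\eta|^2u\bigr),\qquad\eta=-g/2c,$$
removes the $g_j$. What is left is $k\log u+\frac c2\,q/u^2$ plus a constant. This proves the claim.

### 3.2. Explicit description of the perfect functions

**Proposition 5.** *Let $f$ be perfect and in case (I) or (II), with $m$ arbitrary. Then $f$ is a block sum plus a constant, after a translation in case (I). In case (II) the sum has no block (D1) and has total degree $0$.*

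#### 3.2.1. The Jordan algebra

In both cases the multiples of the covectors $p$ fill an open set. Since (2) holds for all nearby pairs, (4) holds with a constant Hermitian $A$. By (6), Lemma 3 applies with $B=0$.

Suppose that $H\delta=0$. Then (6) gives $\partial_\delta H=0$, and differentiating $H\delta=0$ shows that $\ker H$ is a constant subspace. So $f$ is the sum of a linear function on $\ker H$ and a perfect function with invertible Hessian on $(\ker H)^\perp$. The linear function is zero or a block (D1). We may therefore assume that $H$ is invertible.

Put $\zeta=-H^{-1}p$. The symmetry of (6) gives
$$A(p,Hb;\zeta,y)=A(p,H\zeta;b,y)=-H(b,y),$$
that is, $D(p,\zeta)=-1$. Differentiating $H\zeta=-p$ then gives $\partial_y\zeta=y$. After a translation, which is unnecessary in case (II), we have $\zeta=z$. Thus
$$D(p,z)=-1,\qquad p\cdot D(a,b)z=-a\cdot b. \tag{14}$$

Let $\mathfrak k$ be the span of the operators $D(a,b)$. By (7),
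$$[Y,D(a,b)]=D(a,Yb)-D(Y^Ta,b)\qquad\text{for }Y\in\mathfrak k. \tag{15}$$
So $\mathfrak k$ is a Lie algebra. It is closed under adjoints, because $D(a,b)^*=D(\bar b,\bar a)$. By (14), it contains the identity, and $Yf$ is constant for each $Y\in\mathfrak k$. Also $\mathfrak kz=V$, since $D(p,y)z=-y$.

Suppose that $V$ is an orthogonal sum of two $\mathfrak k$-invariant subspaces. By the symmetries of $A$, the value $A(x,x';y,y')$ on elements of the summands vanishes unless all four belong to the same one. Then $f$ is a sum of two perfect functions on the summands. So we may assume that $V$ is *indecomposable*: it has no proper nonzero invariant subspace that is nondegenerate. We must show that $f$ is then a single block, up to a constant. The last assertion of the Proposition will follow from Euler's identity.

Fix a point $e$ in the domain of $f$, and put $\tau=p(e)$. Define
$$y\circ y'=L(y)y',\qquad L(y)=-D(\tau,y).$$
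Equation (15) and its transpose are the defining identities of a Jordan pair. So $\circ$ is a Jordan product, namely the homotope at $\tau$ [Lo, §1]. By (14), its unit is $e$. By (15),
$$[L(b),L(y)]=L(b\circ y)-D(H_eb,y).$$
Since $H_e$ is invertible, $\mathfrak k=L(V)+[L(V),L(V)]$. In particular, the $\mathfrak k$-invariant subspaces are the ideals of $(V,\circ)$.

#### 3.2.2. The irreducible case

If $\mathfrak k$ acts irreducibly, the Jordan algebra is simple and $\mathfrak k=\mathbb C\oplus[\mathfrak k,\mathfrak k]$ is its structure algebra. The maps $Y\mapsto Yf$ and $Y\mapsto Y\log N$ are characters of $\mathfrak k$, so they are proportional. Since $\mathfrak kz=V$, it follows that $f=c\log N$ up to a constant, with $c\in\mathbb C^*$.

Suppose that $V$ is definite. The skew-adjoint elements of $[\mathfrak k,\mathfrak k]$ form a compact real form. Any two compact real forms are conjugate, and each determines the Hermitian form up to scale by Schur's lemma. So an element of the structure group carries our Hermitian form to the standard one. This changes $\log N$ only by a constant.

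Suppose that $V$ is Lorentzian. If $m=1$, then $f=c\log z$. If $m\ge2$, we use a theorem of Di Scala and Leistner [DL]: a connected subgroup of $U(1,m-1)$ that acts irreducibly over $\mathbb R$ either contains $SU(1,m-1)$, or has $m\geq3$ and is conjugate to $S^1\cdot SO_0(1,m-1)$.

The theorem applies to the skew-adjoint part of $\mathfrak k$, which contains $i$. The first alternative is excluded, because $[\mathfrak k,\mathfrak k]$ annihilates the nonconstant function $f$. So $\mathfrak k=\mathbb C\oplus\mathfrak{so}(q)$, and $f=c\log q$ up to a constant.

In each case $H(\bar p,\bar p)\not\equiv0$, since $A\ne0$. By §3.1, $c$ is real. Thus $f$ is a block (D2), (L1) or (L2).

#### 3.2.3. The reducible case

Let $U$ be a proper nonzero invariant subspace. By indecomposability, $U\cap U^\perp\neq0$. So $V$ is Lorentzian and contains an invariant null line $\mathbb C\nu$.

If there is a second invariant null line, the two lines span a nondegenerate invariant plane, which must be $V$. Then $\mathfrak k$ is the diagonal algebra in null coordinates, and $f=\gamma\log u+\gamma'\log v$ up to a constant. By §3.1 this is a block (L3).

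Assume now that $\mathbb C\nu$ is the only invariant null line. It has no invariant complement, since the orthogonal space of such a complement would be another one. So the Jordan algebra is not semisimple.

We use two facts about a finite-dimensional complex Jordan algebra [Sc, Ch. IV]. Its radical $I$ is the kernel of the form $\operatorname{tr}L(y\circ y')$. The operators $L(y)$ with $y\in I$ generate a nilpotent associative algebra.

Define $R\in\mathfrak{gl}(V)$ by $x\cdot Ry=\operatorname{tr}D(x,y)$. It is nonzero and self-adjoint, and by (15) it commutes with $\mathfrak k$. Since $\operatorname{tr}L(y\circ y')=H_e(Ry,y')$, we have $\ker R=I\neq0$. The generalized kernel of $R$ is invariant and nondegenerate, so $R$ is nilpotent.

Because $D(x,y)y'$ is symmetric in $y,y'$, we have $D(x,Ry)=RD(x,y)$. This operator is nilpotent, so its trace vanishes. Hence $R^2=0$. The image of $R$ is therefore null and invariant, so it equals $\mathbb C\nu$. It follows that $I=\nu^\perp$ and $V=\mathbb Ce\oplus I$.

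The quotient $I/\mathbb C\nu$ is positive definite, and $\mathfrak k$ is closed under adjoints. So this quotient is a completely reducible module. The associative algebra generated by $\mathfrak k$ consists of the scalars and a nilpotent ideal containing $L(I)$. This ideal annihilates $I/\mathbb C\nu$ and $\mathbb C\nu$. Thus
$$I\circ I\subset\mathbb C\nu,\qquad I\circ\nu=0.$$

By (14), $p\cdot(y\circ z)=\tau\cdot y$ for all $y$. At a point $z=e+y_0$ with $y_0\in I$, this gives
$$p\cdot y=\tau\cdot(y-y_0\circ y)\qquad\text{for }y\in I.$$
So on the hyperplane $e+I$, the function $f$ is a polynomial of degree at most $2$ with $\partial_\nu f$ constant. Moreover $p\cdot z$ is constant, since the identity lies in $\mathfrak k$.

In null coordinates with $\nu=\partial_v$, it follows that $f$ has the form (13). The invertibility of $H$ makes $c$ nonzero and $G''$ nondegenerate. By §3.1, $f$ is a block (L4). This proves Proposition 5.

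### 3.3. Low dimensions

In case (I) with $m=1$, and in case (II) with $m=2$, the hypersurface is a geodesic of $\mathbb C$, $\mathbb{CP}^1$ or $\mathbb{CH}^1$. It is of type 1, with $F=z$ or $F=\log z_1-\log z_0$.

There remain case (I) with $m=2$ and case (II) with $m=3$. These are Levi-flat minimal hypersurfaces in two-dimensional space forms whose leaves are not totally geodesic. Bryant [Br, §§3.2–3.3] proves that, up to isometry, and also homothety in the flat case, each is an open subset of one of the following. We have solved his parametrizations for their real parameter.

* In any of the three spaces, $\operatorname{Im}(\lambda\log z_1-\log z_2)=0$ in the standard affine coordinates, with $\lambda$ real.
* In $\mathbb C^2$, $\operatorname{Im}(z_1-\log z_2)=0$.
* In $\mathbb{CH}^2$, a level set of the imaginary part of one of the functions
$$\gamma\log u+\bar\gamma\log v-2(\operatorname{Re}\gamma)\log w,\qquad v/u+\mu^{-1}\log(w/u)\quad(\mu\in\mathbb R^*),\qquad q/u^2.$$
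* In $\mathbb C^2$, a single exceptional connected analytic hypersurface.

All but the last are of type 1.

### 3.4. The exceptional solution

Put $s_j=\operatorname{sl}z_j$ and $f=i(\log s_1-\log s_2)$. Let $\mathcal E$ be the set $|s_1|=|s_2|$, which is locally $\operatorname{Im}f=0$. With $s=\operatorname{sl}z$ and $\ell=\log s$, we have
$$\ell'^2=s^{-2}-s^2,\qquad \ell''=-s^{-2}-s^2.$$
Hence $\operatorname{Re}(\ell''\,\overline{\ell'}{}^2)=|s|^4-|s|^{-4}$, and
$$\operatorname{Im}H(\bar p,\bar p)=\bigl(|s_2|^4-|s_2|^{-4}\bigr)-\bigl(|s_1|^4-|s_1|^{-4}\bigr).$$
This vanishes on $\mathcal E$, so $\mathcal E$ is minimal.

On a leaf we have $s_2^2=\omega s_1^2$ with $|\omega|=1$, and the components of $p$ satisfy
$$(p_2^2-\omega p_1^2)(p_2^2-\bar\omega p_1^2)=(\omega-\bar\omega)^2.$$
For $\omega\neq\pm1$ this is a smooth quartic, of genus $3$.

Along a leaf, $p$ is determined by the hypersurface up to a constant factor. For the other solutions in $\mathbb C^2$, it traces a line or a curve $p_1^\lambda/p_2=\text{const}$, and such a curve is rational whenever it is algebraic. So a piece of $\mathcal E$ is exceptional. By Bryant's uniqueness statement and analytic continuation, every exceptional solution lies in a congruent copy of a dilate of $\mathcal E$. This gives type 2.

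**Remark.** Bryant asked whether his example is dense in a real algebraic hypersurface of an abelian surface, and what the singularities are. The equation $|s_1|=|s_2|$ is real algebraic on the square of the lemniscatic elliptic curve. It has two kinds of singular points.

The first kind are the base points of the pencil of leaves, where $s_1=s_2=0$ or $s_1=s_2=\infty$. There the $s_j$ or the $1/s_j$ are local coordinates. The second kind are nodes of the singular leaves, where $s_1^4=s_2^4=1$. There the equation is $\operatorname{Re}(\zeta_1^2\pm\zeta_2^2)=0$ to leading order. So there are singular points besides the base points, and at every singular point the tangent cone is the cone on a Clifford torus.

Tkachev [Tk] has presented a four-fold periodic minimal hypersurface in $\mathbb R^4$, which to our recollection also involves lemniscatic functions. We have not compared it with $\mathcal E$.

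### 3.5. Conclusion

*Proof of the Theorem.* Hypersurfaces of types 1, 2 and 3 are Levi-flat and minimal by §3.1, §3.4 and §2.2, respectively.

Conversely, §2.2 reduces any solution either to a flat one, through $w/u$, or to case (I) or (II). In the dimensions covered by Proposition 2, a real change makes $f$ perfect, and Proposition 5 gives type 1. The remaining dimensions were treated in §§3.3–3.4. ∎

*Proof of the Corollary.* Where $h\ne0$, put $f=\log h$. Then
$$H(\bar p,\bar p)=|h|^{-2}\,\overline{h^{-1}\textstyle\sum\overline{h_{ij}}h_ih_j}-|p|^4.$$
So $h$ is $\mathbb R$-holomorphic exactly when $f$ is perfect. Block sums are perfect by §3.1. Conversely, if $f$ is perfect, §2.2 reduces it to case (I) or (II), and Proposition 5 shows that it is a block sum plus a constant. ∎
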